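\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\di}{\mathbf{d}}
\newcommand{\po}{\mathbf{p}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\mv}{\mathbf{m}}
\newcommand{\nv}{\mathbf{n}}
\newcommand{\rv}{\mathbf{r}}
\newcommand{\ze}{\mathrm{e}}
\newcommand{\zm}{\mathrm{m}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lk}{\mathcal{L}_\kappa}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\dm}{d_{\min}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
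\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\diag}{diag}

\title{Uniform approximation of electromagnetic plasmonic metasurfaces\\ at resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Maxwell's equations for a layer of plasmonic nanoparticles, of period and thickness of order $\delta$, above a perfectly conducting plane. Ammari, Li and Zou approximated the scattered field when the material parameters stay at a distance much larger than $\delta$ from the plasmonic spectrum. We remove this restriction, together with all regularity assumptions on the particles. We derive an impedance boundary condition whose error is $O(\delta^2/\gamma)$ for every material with loss at least $\gamma$, and approximations with error $O(\delta^{n+1}/\gamma)$ for every $n$. No loss is needed near an isolated radiating resonance, nor on average over the material parameters when $n\ge3$. For losses at least of order $\delta$, we give a necessary and sufficient condition for the uniform validity of the quasi-static Leontovich condition. It holds for non-magnetic particles with simple eigenvalues. It fails for every smooth particle at some simultaneous electric and magnetic resonance. We also prove that exact total absorption of one polarization occurs.
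\end{abstract}

\section{Introduction}
A layer of metallic nanoparticles can change the reflection from a mirror completely, and even suppress it, although it is much thinner than the wavelength. We refer to \cite{AAR} for a review of the physics. Effective conditions that replace a thin periodic layer of ordinary dielectrics or perfect conductors have been justified in, e.g., \cite{DHJ,SW}. For plasmonic particles the difficulty is that the cell problem becomes singular at the frequencies of interest. An impedance condition for the transverse magnetic case was obtained in \cite{ARWYZ}, and transition conditions were derived by asymptotic expansions in \cite{LMP}.

The work closest to ours is that of Ammari, Li and Zou \cite{ALZ}, who treated the full Maxwell system for $C^2$ particles whose size and period are of order $\delta$. They expressed the scattered field through an electric and a magnetic dipole, up to a remainder $O(\delta^2)$, and deduced a Leontovich boundary condition. Their theorem assumes that $\delta/(d_\sigma d_\sigma^*)$ is small, where $d_\sigma$ and $d_\sigma^*$ are distances from the material contrasts to spectra of periodic Neumann-Poincar\'e operators, and it does not give the dependence of the remainder on these distances. Since the leading term is $O(\delta/d_\sigma^*)$, the layer is still a small perturbation of the mirror in this regime. An effect of order one requires a distance $O(\delta)$ from the spectrum.

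Approximations that remain valid at resonance are known for high-contrast resonators. They were obtained for bubble screens in \cite{AFGLZ}, for acoustic screens whose capacitance matrix has simple eigenvalues in \cite{AGV}, for a single bubble in \cite{LS}, and for all-dielectric electromagnetic metasurfaces in \cite{ALLZ}. These works reduce the problem to finitely many modes. Plasmonic eigenvalues, in contrast, accumulate even for a smooth particle, and corners create essential spectrum.

In this work, we approximate the reflection matrix $R$ of a plasmonic layer without any condition on the distance to the spectrum. Our main result, Theorem \ref{thm:main}, gives approximations $R_n$ with
\[
\norm{R-R_n}\le (C\delta k)^{n+1}/\gamma,\qquad n\ge1,
\]
where $k$ is the wave number and $\gamma$ measures the loss in the material. The particle may be any measurable set of bounded height, and $C$ depends neither on its shape nor on the material. The matrix $R_1$ is produced by an impedance boundary condition, which is therefore accurate whenever $\gamma\gg\delta^2$. The dependence on $\gamma$ disappears after averaging over the material parameters if $n\ge 3$. It also disappears near an isolated resonance all of whose modes radiate, where we obtain a closed formula for $R$ with error $O(\delta)$ (Theorem \ref{thm:isolated}). The expansion of \cite{ALZ} follows as a special case, with a sharp remainder (Corollary \ref{cor:ALZ}).

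Our boundary condition differs from that of \cite{ALZ} by a first-order term in the cell problem. We determine exactly when this term may be dropped (Theorem \ref{thm:criterion}). For magnetic materials it is indispensable: for every particle considered in \cite{ALZ} and every incident direction, the quasi-static condition has an error of order one at some double resonance (Theorem \ref{thm:failure}). Finally, we show that $\det R$ vanishes exactly at suitable lossy permittivities (Theorem \ref{thm:absorb}).

Several ingredients are classical. Volume integral equations were used for metasurfaces in \cite{ALLZ}, and the static volume operator was studied in \cite{FP,CDS}. We write $R$ in the form given to scattering matrices by Mahaux and Weidenm\"uller \cite{MW}; in optics, approximations that preserve this form are known as radiative corrections \cite{LSA}. The averaged estimate uses Kato's smoothness argument \cite{Kato}. The mechanisms behind Theorems \ref{thm:failure} and \ref{thm:absorb} are known in physics as substrate-induced bianisotropy \cite{PK} and critical coupling. The point of our analysis is that the exact problem and all its truncations obey the same energy balance. This controls the fields in the particles with no information on the spectrum.

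Section \ref{sec:setup} describes the problem and recalls the result of \cite{ALZ}. In Section \ref{sec:potential} we expand the volume potentials and prove the resolvent estimates. Section \ref{sec:approx} contains the approximation results, and Section \ref{sec:conclusion} discusses their limits.

\section{Problem setting and preliminaries}\label{sec:setup}
For a vector $a=(a',a_3)$, let $a^*=(a',-a_3)$ be its reflection in the plane $\Gamma=\{x_3=0\}$. We identify $a'$ with $(a',0)$. Inner products are linear in the first argument, and $\dagger$ denotes the Hilbert space adjoint.

Let $\Lambda\subset\R^2$ be a lattice, $\Lambda^*$ its reciprocal lattice, and $\tau$ the area of the torus $\Sigma=\R^2/\Lambda$. The reference particle is a measurable set $B\subset\Sigma\times(0,h)$ of positive measure. The layer $\mathcal D\subset\R^3_+$ is its periodic extension, scaled by $\delta$. Thus the particles may have corners, and may touch each other or $\Gamma$. We call $B$ \emph{regular} if it is a $C^2$ domain with connected boundary whose closure lies in the interior of a period cell of $\R^3_+$. This is the setting of \cite{ALZ}.

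The coefficients $\varepsilon_{\mathcal D},\mu_{\mathcal D}$ equal $1$ outside $\mathcal D$. In $\mathcal D$ they equal constants $(\varepsilon_c,\mu_c)\neq(1,1)$ with nonnegative imaginary parts. For $k>0$ we seek fields $E,H$, locally square integrable up to $\Gamma$, such that
\begin{equation}\label{model}
\nabla\times E=ik\mu_{\mathcal D}H,\quad \nabla\times H=-ik\varepsilon_{\mathcal D}E\quad\text{in }\R^3_+,\qquad \e_3\times E=0\quad\text{on }\Gamma .
\end{equation}
We write $X$ for the physical variable and $x=X/\delta$ for the reference variable. Let $\di$ be a unit vector with $d_3<0$, and let $\po\in\di^\perp:=\{\po\in\C^3:\po\cdot\di=0\}$. The field in the absence of the layer is
\[
E^i=\po\, e^{ik\di\cdot X}-\po^*e^{ik\di^*\cdot X},\qquad H^i=(ik)^{-1}\nabla\times E^i .
\]
We set
\[
\kappa=\delta k,\qquad q=\kappa|d_3|,\qquad \eta_0=\frac1{4\tau|d_3|},\qquad \eta=\eta_0\kappa .
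\]
The solution is required to be quasi-periodic, that is, $(E,H)(\delta x)=e^{i\kappa d'\cdot x'}U(x)$ with $U=(U_\ze,U_\zm)$ defined on $\Sigma\times(0,\infty)$. We define $U^i$ in the same way. The radiation condition says that for $x_3>h$ the mean of $U-U^i$ over $\Sigma$ is a constant vector times $e^{iqx_3}$, and that its other Fourier modes are bounded. Above the layer we then have, for small $\kappa$,
\begin{equation}\label{def:R}
E(X)=\po\, e^{ik\di\cdot X}-(R\po)^*e^{ik\di^*\cdot X}+E^{ev}(X),
\end{equation}
where $E^{ev}$ is evanescent. When the problem is uniquely solvable, this defines the reflection matrix $R:\di^\perp\to\di^\perp$. The bare mirror has $R=I$.

The material will enter through the quantities
\[
z_\ze=\frac1{\varepsilon_c-1},\qquad z_\zm=\frac1{\mu_c-1},\qquad \gamma_s=-\im z_s\ge0\quad(s=\ze,\zm),\qquad \gamma=\min\{\gamma_\ze,\gamma_\zm\}.
\]
We work with pairs $F=(F_\ze,F_\zm)\in L^2(B)^3\oplus L^2(B)^3$ and put $Z=\diag(z_\ze,z_\zm)$. If $\mu_c=1$, the magnetic component is omitted: we set $F_\zm=0$, compress all operators to the first summand, and let $\gamma_\zm$ and the numbers $d_\zm,\varrho_\zm$ defined below be $+\infty$. The case $\varepsilon_c=1$ is treated likewise.

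Unless stated otherwise, the positive constants $C,c,C_0,\kappa_0$ and those implied by $\lesssim$ depend only on $\Lambda$, $h$ and a positive lower bound for $|d_3|$. We always assume $0<\kappa\le\kappa_0$, with $\kappa_0$ small.

We end this section by recalling the main theorem of \cite{ALZ}, which is used only for comparison. Let
\[
G(x)=\frac{|x_3|}{2\tau}-\frac1{2\tau}\sum_{\xi\in\Lambda^*\setminus\{0\}}\frac{e^{i\xi\cdot x'-|\xi||x_3|}}{|\xi|},\qquad G_{\ze/\zm}(x,y)=G(x-y)\mp G(x-y^*).
\]
For a regular particle with outer normal $\nu$, let $\mathcal S_s$ and $\K_s^*$ be the single layer potential and the Neumann-Poincar\'e operator on $\partial B$ associated with $G_s$. Put $\lambda_\varepsilon=-z_\ze-\frac12$, $\lambda_\mu=-z_\zm-\frac12$, and
\begin{align*}
d_\sigma&=\min\{\dist(\lambda_\mu,\sigma(\K_\ze^*)),\dist(\lambda_\varepsilon,\sigma(\K_\zm^*))\},\\
d_\sigma^*&=\min\{\dist(\lambda_\varepsilon,-\sigma(\K_\ze^*)),\dist(\lambda_\mu,-\sigma(\K_\zm^*))\}.
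\end{align*}
The theorem states that if $\delta/(d_\sigma d_\sigma^*)$ is small, then $E-E^i=E^{dip}+O(\delta^2)$ away from the layer, where
\begin{gather}
E^{dip}=\delta k\,(I-\di^*\otimes\di^*)\big(i\di^*\times\mathbf J_\zm'+k(\mathbf J_\ze)_3\e_3\big)e^{ik\di^*\cdot X},\label{eq:dip}\\
\mathbf J_\ze=\frac{i}{\tau kd_3}\int_{\partial B}y\,(\lambda_\varepsilon+\K_\ze^*)^{-1}[\nu\cdot E^i(0)]\,d\sigma,\qquad
\mathbf J_\zm=\frac{-1}{\tau d_3}\int_{\partial B}y\,(\lambda_\mu+\K_\zm^*)^{-1}[\nu\cdot H^i(0)]\,d\sigma.\notag
\end{gather}

\section{Volume potential techniques}\label{sec:potential}
We first split the Green's tensor into a self-adjoint part and a radiative part of rank at most two. We then expand both parts in $\kappa$, and prove estimates for every operator with this structure.

\subsection{The Green's tensor and the integral formulation}
Let $\nabla_\kappa=\nabla+i\kappa d'$ and $\beta_\xi=(|\xi+\kappa d'|^2-\kappa^2)^{1/2}$. For small $\kappa$ we have $\beta_\xi\ge|\xi|/2$ for all $\xi\in\Lambda^*\setminus\{0\}$. The outgoing fundamental solution of $-\nabla_\kappa\cdot\nabla_\kappa-\kappa^2$ on $\Sigma\times\R$ is
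\[
g_\kappa=g_\kappa^c+\frac{i\cos(qx_3)}{2\tau q},\qquad
g^c_\kappa(x)=-\frac{\sin(q|x_3|)}{2\tau q}+\frac1{2\tau}\sum_{\xi\ne0}\frac{e^{i\xi\cdot x'-\beta_\xi|x_3|}}{\beta_\xi}.
\]
Note that $g_0^c=-G$. We introduce
\[
\Lk=\begin{bmatrix}\kappa^2+\nabla_\kappa\nabla_\kappa\cdot& i\kappa\nabla_\kappa\times\\ -i\kappa\nabla_\kappa\times&\kappa^2+\nabla_\kappa\nabla_\kappa\cdot\end{bmatrix},\qquad
\Theta(P,M)=(-P^\sharp,M^\sharp),\quad\text{where } P^\sharp(x)=P(x^*)^*.
\]
The unitary involution $\Theta$ commutes with $\Lk$ and with convolution by $g_\kappa$ or $g^c_\kappa$. Extending fields on $B$ by zero, we define
\[
TF=\big(\Lk\, g^c_\kappa*(F+\Theta F)\big)\big|_B,\qquad W\po=U^i|_B,\qquad A=Z-T-i\eta WW^\dagger .
\]
Here $U^i=(w+\Theta w)\po$, with $w\po=(\po,\di\times\po)e^{-iqx_3}$.

\begin{lemma}\label{lem:LS}
The map $U\mapsto F=((\varepsilon_c-1)U_\ze,(\mu_c-1)U_\zm)|_B$ is a bijection between the solutions of the scattering problem and the solutions of $AF=W\po$. In \eqref{def:R} we have
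\[
R\po=\po+2i\eta W^\dagger F,\qquad |E^{ev}(X)|\lesssim e^{-cX_3/\delta}\norm F\quad\text{for }X_3\ge(h+1)\delta .
\]
\end{lemma}

\begin{proof}
Extend $U$ to $\Sigma\times\R$ so that $\Theta U=U$, and put $(P,M)=F+\Theta F$ and $U^r=U-U^i$. The system \eqref{model}, including its boundary condition, is equivalent to
\begin{equation}\label{eq:source}
\nabla_\kappa\times U^r_\ze-i\kappa U^r_\zm=i\kappa M,\qquad \nabla_\kappa\times U^r_\zm+i\kappa U^r_\ze=-i\kappa P\qquad\text{in }\Sigma\times\R .
\end{equation}
Taking the divergence and the curl gives $(-\nabla_\kappa\cdot\nabla_\kappa-\kappa^2)U^r=\Lk(P,M)$. In each Fourier mode this equation has only one solution satisfying the radiation condition. Hence $U^r=\Lk\, g_\kappa*(P,M)$. Conversely, for any $F$ this formula defines a $\Theta$-invariant, outgoing, locally square integrable solution of \eqref{eq:source}. The scattering problem is thus equivalent to $ZF=W\po+U^r|_B$.

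For $\nv\in\{\di,\di^*\}$, the operator $\Lk$ acts on constant vectors times $e^{i\kappa n_3x_3}$ as the matrix
\[
\kappa^2\begin{bmatrix}I-\nv\otimes\nv&-\nv\times\\ \nv\times&I-\nv\otimes\nv\end{bmatrix}=\kappa^2Q_\nv Q_\nv^\dagger,\qquad Q_\nv:\nv^\perp\to\C^6,\quad Q_\nv a=(a,\nv\times a).
\]
We have $w\po=e^{-iqx_3}Q_\di\po$ and $\Theta w\po=-e^{iqx_3}Q_{\di^*}\po^*$. With adjoints taken in $L^2(\Sigma\times(-h,h))$, both $w^\dagger(P,M)$ and $(\Theta w)^\dagger(P,M)$ equal $W^\dagger F$. Writing the cosine in $g_\kappa$ as a sum of two exponentials, we find that its contribution to $U^r$ is
\[
\frac{i\kappa^2}{4\tau q}\big(ww^\dagger+\Theta w(\Theta w)^\dagger\big)(P,M)=i\eta\,(w+\Theta w)W^\dagger F .
\]
So $U^r|_B=TF+i\eta WW^\dagger F$, which proves the first claim.

For $x_3>h>|y_3|$, the zero mode of $g_\kappa(x-y)$ is $ie^{iq(x_3-y_3)}/(2\tau q)$. By the same computation, the zero mode of $U^r$ is there equal to $2i\eta\,\Theta w\,W^\dagger F$. This gives the formula for $R$. The other modes are bounded by $C\sum_{\xi\neq0}|\xi|e^{-|\xi|(x_3-h)/2}\norm F$.
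\end{proof}

\subsection{Asymptotics of the volume operators}
We denote the trace norm by $\norm{\cdot}_1$.

\begin{lemma}\label{lem:exp}
There are expansions $T=\sum_{n\ge0}\kappa^nT_n$ and $W=\sum_{n\ge0}\kappa^nW_n$, with coefficients independent of $\kappa$ and of the material, such that:
\begin{enumerate}
\item[(i)] each $T_n$ is self-adjoint, $\norm{T_n}+\norm{W_n}\le C^{n+1}$, and $\norm{T_n}_1\le C^{n+1}$ for $n\ge4$;
\item[(ii)] $T_0=-N$, where $N=\diag(N_\ze,N_\zm)$ and $0\le N\le I$, and $W_0\po=2(p_3\e_3,(\di\times\po)')$;
\item[(iii)] $N$ and $iT_1$ map real fields to real fields, and
\begin{equation}\label{eq:T1}
(T_1(0,M))_\ze=-i\,\nabla\times G*(M+M^\sharp)\quad\text{in }B .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The claims on $W$ follow by expanding $e^{\pm iqx_3}$. Let $\chi$ be the indicator function of $\Sigma\times(-h,h)$, let $\mathcal T(\kappa)f=\chi\Lk\, g^c_\kappa*(\chi f)$, and let $\mathcal EF=F+\Theta F$. Then $\mathcal E/\sqrt2$ is an isometry and $T=\frac12\mathcal E^\dagger\mathcal T(\kappa)\mathcal E$. It suffices to expand $\mathcal T(\kappa)$, which preserves each Fourier mode in $x'$.

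On the modes $\xi\neq0$, the operator $\Lk\, g_\kappa^c*$ is a Fourier multiplier. With $\theta=(\xi,t)$, $t\in\R$, and $\theta_\kappa=\theta+\kappa d'$, its symbol is
\[
\frac1{|\theta|^2+2\kappa d'\cdot\xi-\kappa^2d_3^2}
\begin{bmatrix}\kappa^2-\theta_\kappa\otimes\theta_\kappa&-\kappa\,\theta_\kappa\times\\ \kappa\,\theta_\kappa\times&\kappa^2-\theta_\kappa\otimes\theta_\kappa\end{bmatrix}.
\]
For complex $|\kappa|\le|\theta|/4$ the denominator has modulus at least $7|\theta|^2/16$, so the symbol is holomorphic and bounded by an absolute constant. By Cauchy's estimate, its Taylor coefficients satisfy $|m_n(\theta)|\lesssim(4/|\theta|)^n$. As $|\theta|$ is bounded below, this gives the operator norm bound. For $n\ge4$ we write, with $D=-i\nabla$,
\[
\chi m_n(D)\chi=(\chi|D|^{-2})\,(|D|^4m_n(D))\,(|D|^{-2}\chi).
\]
The middle factor has norm at most $C^{n+1}$. The outer factors are Hilbert-Schmidt, because $\sum_{\xi\ne0}\int_\R|\theta|^{-4}dt<\infty$. This gives the trace norm bound.

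On the zero mode, $\Lk=L_0\partial_3^2+\kappa L_1\partial_3+\kappa^2L_2$ with bounded constant matrices $L_j$. Let $I_0=I$, and for $n\geq1$ let $I_n$ be convolution on $(-h,h)$ with $\operatorname{sgn}(t)t^{n-1}/(2(n-1)!)$. Convolution with $g_\kappa^c$ acts as $-\sum_{j\ge0}(-\kappa^2d_3^2)^jI_{2j+2}$, and $\partial_3I_n=I_{n-1}$. Hence the coefficient of $\kappa^n$ is $I_n$ times a matrix bounded uniformly in $n$. Moreover $I_n=\frac12(Y^n+(-Y^\dagger)^n)$, where $Yf(t)=\int_{-h}^tf$ has Hilbert-Schmidt norm at most $2h$. Both bounds follow.

For real $\kappa$, the operator $\Lk$ is formally self-adjoint and $\overline{g_\kappa^c(-x)}=g_\kappa^c(x)$. So $\mathcal T(\kappa)$ and its Taylor coefficients are self-adjoint, which completes (i). In each of the two components, $-\mathcal T(0)$ is a compression of the orthogonal projection with symbol $\theta\otimes\theta/|\theta|^2$, the zero mode included. This gives (ii). Complex conjugation changes $\mathcal T(\kappa)$ into $\mathcal T(-\kappa)$, which gives the first claim in (iii). Formula \eqref{eq:T1} is the derivative at $\kappa=0$ of the block $i\kappa\nabla_\kappa\times g^c_\kappa*$.
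\end{proof}

For regular particles, $N$ is related to the Neumann-Poincar\'e operators as in free space \cite{FP,CDS}. We use the standard orthogonal decomposition
\[
L^2(B)^3=\nabla H_0^1(B)\oplus\{P:\nabla\cdot P=0,\ \nu\cdot P=0\}\oplus\mathcal G,
\]
where $\mathcal G$ consists of the gradients of harmonic functions in $H^1(B)$. The normal trace maps $\mathcal G$ isomorphically onto the zero mean subspace of $H^{-1/2}(\partial B)$.

\begin{lemma}\label{lem:NP}
Let $B$ be regular. Then $N_s$ equals $1$ on the first summand and $0$ on the second, and
\begin{equation}\label{eq:NP}
\nu\cdot N_sP=(\tfrac12-\K_s^*)[\nu\cdot P],\qquad P\in\mathcal G .
\end{equation}
On $\mathcal G$, the operator $N_s-\frac12$ is compact, and $N_s$ has an orthonormal basis of eigenvectors with eigenvalues in $(0,1)$.
\end{lemma}

\begin{proof}
We have $N_{\ze/\zm}P=\nabla\nabla\cdot G*\wt P$ in $B$, where $\wt P=P\mp P^\sharp$. The field $\wt P$ is a gradient on the first summand and is divergence-free on the second. For $P\in\mathcal G$, the zero extension of $P$ has divergence $-(\nu\cdot P)\,d\sigma$, so $N_sP=-\nabla\mathcal S_s[\nu\cdot P]$. The jump relation gives \eqref{eq:NP}, and $\K_s^*$ is compact because $\partial B$ is $C^2$. Finally, recall that $N_s$ is the compression of a projection. If $P\in\mathcal G$ and $N_sP=0$, then $\wt P$ is divergence-free, so $\nu\cdot P=0$. If $N_sP=P$, then $\wt P$ is curl-free, so the harmonic potential of $P$ is constant on $\partial B$. In both cases $P=0$.
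\end{proof}

\subsection{Resolvent estimates}
We call a pair $(\wt T,\wt W)$ \emph{admissible} if $\wt T$ is self-adjoint, $\wt W$ is a linear map from $\di^\perp$ to the space of fields $F$, and
\[
\norm{\wt T+N}+\eta\norm{\wt W}^2\le C_0\kappa/2 .
\]
In particular $\norm{\wt W}\lesssim1$. By Lemma \ref{lem:exp}, we may fix $C_0$ so that $(T,W)$ and all the truncations
\[
T^{(n)}=\sum_{j=0}^n\kappa^jT_j,\qquad W^{(n)}=\sum_{j=0}^{\max\{n-1,0\}}\kappa^jW_j,\qquad n\ge0,
\]
are admissible. With an admissible pair we associate
\begin{equation}\label{def:Rt}
\wt A=Z-\wt T-i\eta\wt W\wt W^\dagger,\qquad \wt R=I+2i\eta\wt W^\dagger\wt A^{-1}\wt W .
\end{equation}
For the pair $(T^{(n)},W^{(n)})$ these operators are denoted by $A_n$ and $R_n$. Our estimates rest on the energy balance
\begin{equation}\label{eq:energy}
-\im\ip{\wt AF}{F}=\gamma_\ze\norm{F_\ze}^2+\gamma_\zm\norm{F_\zm}^2+\eta|\wt W^\dagger F|^2=\im\ip{\wt A^\dagger F}{F}.
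\end{equation}
To state them, we define for $s=\ze,\zm$
\[
d_s=\dist(-z_s,\sigma(N_s)),\qquad
\varrho_s=\begin{cases}d_s&\text{if }d_s\ge C_0\kappa,\\ \gamma_s&\text{if }d_s<C_0\kappa,\end{cases}
\]
and we put $\dm=\min\{d_\ze,d_\zm\}$ and $\varrho=\min\{\varrho_\ze,\varrho_\zm\}$. Since $\sigma(N_s)$ is real, we always have
\[
\gamma\le\varrho\le\dm .
\]

\begin{proposition}\label{prop:res}
Let $\varrho>0$ and let $(\wt T,\wt W)$ be admissible. Then $\wt A$ and $Z-\wt T$ are invertible, and
\begin{equation}\label{eq:res}
\norm{\wt A^{-1}}\le\frac8\varrho,\qquad \norm{\wt A^{-1}\wt W}+\norm{\wt W^\dagger\wt A^{-1}}\lesssim\frac1{\sqrt{\kappa\varrho}} .
\end{equation}
Moreover $\norm{\wt R}\le1$, and
\begin{equation}\label{eq:cayley}
\wt R=(I+i\wt K)(I-i\wt K)^{-1},\qquad \wt K=\eta\wt W^\dagger(Z-\wt T)^{-1}\wt W .
\end{equation}
\end{proposition}

\begin{proof}
Let $\wt AF=f$. Write $F=F^{r}+F^{nr}$, where $F^r$ collects the components with $d_s<C_0\kappa$. On the other components, $Z+N$ is bounded below by $\max\{\varrho,C_0\kappa\}$. Since $\norm{\wt A-Z-N}\le C_0\kappa/2$, we get $\norm{F^{nr}}\le\norm f/\max\{\varrho,C_0\kappa\}+\norm F/2$. Hence
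\begin{equation}\label{eq:split}
\norm F\le2\norm{F^r}+\frac{2\norm f}{\max\{\varrho,C_0\kappa\}} .
\end{equation}
By \eqref{eq:energy} we have $\varrho\norm{F^r}^2\le\norm f\norm F$, so that $2\norm{F^r}\le\norm F/2+2\norm f/\varrho$. Thus $\norm F\le8\norm f/\varrho$. The same argument applies to $\wt A^\dagger$, so $\wt A$ is invertible. So is $Z-\wt T$, because $(\wt T,0)$ is admissible.

If $f=\wt W\po$, then \eqref{eq:energy} gives the better bound
\[
\varrho\norm{F^r}^2\le|\po|\,|\wt W^\dagger F|-\eta|\wt W^\dagger F|^2\le\frac{|\po|^2}{4\eta}.
\]
Inserting this in \eqref{eq:split}, and arguing likewise for $\wt A^\dagger$, we obtain the second estimate in \eqref{eq:res}. For $F=\wt A^{-1}\wt W\po$, the identity \eqref{eq:energy} also yields
\[
|\wt R\po|^2=|\po|^2+4\eta\im\ip{\wt W\po}{F}+4\eta^2|\wt W^\dagger F|^2=|\po|^2-4\eta\big(\gamma_\ze\norm{F_\ze}^2+\gamma_\zm\norm{F_\zm}^2\big).
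\]
Finally, let $a=\po+i\eta\wt W^\dagger F$. Then $(Z-\wt T)F=\wt Wa$, so $\po=(I-i\wt K)a$ and $\wt R\po=(I+i\wt K)a$. In particular $I-i\wt K$ is onto, hence invertible, and \eqref{eq:cayley} follows.
\end{proof}

The next bound, in the spirit of \cite{Kato}, does not depend on the size of the loss.

\begin{lemma}\label{lem:kato}
Let $\gamma>0$ and let $(\wt T,\wt W)$ be admissible. Then for every $f$,
\[
\int_\R|\wt W^\dagger(\wt A+t)^{-1}f|^2\,dt\le\frac\pi\eta\norm f^2,
\]
and the same holds with $\wt A^\dagger$ in place of $\wt A$.
\end{lemma}

\begin{proof}
By \eqref{eq:energy}, the function $\phi(t)=\ip{(\wt A+t)^{-1}f}{f}$ is holomorphic for $\im t<\gamma$, and $\eta|\wt W^\dagger(\wt A+t)^{-1}f|^2\le\im\phi(t)$ for real $t$. At infinity $\phi(t)=\norm f^2/t+O(|t|^{-2})$. Closing the contour in the lower half-plane gives $\int_\R\im\phi\,dt=\pi\norm f^2$. For the adjoint, apply the same argument to $-\wt A^\dagger$.
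\end{proof}

\section{Approximation of the reflected wave}\label{sec:approx}

\subsection{Uniform error estimates}
We can now prove the main result. The approximate total field of order $n$ is
\[
E_n(X)=\po\, e^{ik\di\cdot X}-(R_n\po)^*e^{ik\di^*\cdot X}.
\]

\begin{theorem}\label{thm:main}
There are $\kappa_0,C,c>0$, depending only on $\Lambda$, $h$ and a lower bound for $|d_3|$, such that the following holds for every measurable $B$, all $\varepsilon_c,\mu_c$ with nonnegative imaginary parts, and $\delta k\le\kappa_0$.
\begin{enumerate}
\item[(i)] If $\varrho>0$, the scattering problem has a unique solution, and for every $n\ge1$,
\begin{equation}\label{eq:main}
\norm{R-R_n}\le\frac{(C\delta k)^{n+1}}{\varrho},\qquad
|E(X)-E_n(X)|\le\frac{(C\delta k)^{n+1}+Ce^{-cX_3/\delta}}{\varrho}\,|\po|
\end{equation}
for $X_3\ge(h+1)\delta$. In particular, these bounds hold with $\gamma$ in place of $\varrho$ whenever $\gamma>0$.
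\item[(ii)] Let $\gamma>0$, and let $R(t),R_n(t)$ correspond to the parameters $(z_\ze+t,z_\zm+t)$. For every $n\ge3$ and every interval $\mathcal I\subset\R$ of length one,
\begin{equation}\label{eq:average}
\int_{\mathcal I}\norm{R(t)-R_n(t)}\,dt\le(C\delta k)^{n+1/2}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:LS} and Proposition \ref{prop:res}, the problem is uniquely solvable and $R=I+2i\eta W^\dagger A^{-1}W$. Put $\Delta_n=W-W^{(n)}$. The resolvent identity gives
\begin{equation}\label{eq:diff}
R-R_n=2i\eta\Big(\Delta_n^\dagger A^{-1}W+W^{(n)\dagger}A_n^{-1}\Delta_n+W^{(n)\dagger}A_n^{-1}(A_n-A)A^{-1}W\Big).
\end{equation}
For $n\ge1$, Lemma \ref{lem:exp} gives $\norm{\Delta_n}\le(C\kappa)^n$ and $\norm{A_n-A}\le(C\kappa)^{n+1}$. We use the first estimate in \eqref{eq:res} for the first two terms, and the second estimate twice for the last term. The result is
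\[
\norm{R-R_n}\lesssim\kappa\Big(\frac{(C\kappa)^n}\varrho+\frac{(C\kappa)^{n+1}}{\kappa\varrho}\Big).
\]
The estimate of the field follows from Lemma \ref{lem:LS}, since $\norm F\lesssim|\po|/\varrho$. This proves (i).

For (ii), replace $A,A_n$ in \eqref{eq:diff} by $A+t,A_n+t$. Since $\Delta_n$ has rank at most two, Lemma \ref{lem:kato} shows that the first two terms contribute at most $C\eta^{1/2}\norm{\Delta_n}$ in $L^2(\R)$, hence in $L^1(\mathcal I)$. The operator $A_n-A$ is the sum of $\sum_{j>n}\kappa^jT_j$ and an operator of rank at most four. For $n\ge3$, Lemma \ref{lem:exp} therefore gives $\norm{A_n-A}_1\le(C\kappa)^{n+1}$. Let $A_n-A=\sum_js_j\ip{\cdot}{f_j}f_j'$ be its singular value decomposition. By the Cauchy-Schwarz inequality and Lemma \ref{lem:kato}, the last term contributes at most
\[
2\eta\sum_js_j\int_\R|W^{(n)\dagger}(A_n+t)^{-1}f'_j|\,|W^\dagger(A^\dagger+t)^{-1}f_j|\,dt\le2\pi\norm{A_n-A}_1 .\qedhere
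\]
\end{proof}

\begin{remark}
Part (ii) extends to $\gamma=0$ by limiting absorption. Indeed, $R(t)$ and $R_n(t)$ are holomorphic and bounded by $1$ for $\im t<0$. By Fatou's theorem they have boundary values for almost every real $t$, and these satisfy \eqref{eq:average} by dominated convergence.
\end{remark}

Away from the spectrum we recover the expansion of \cite{ALZ}.

\begin{corollary}\label{cor:ALZ}
If $\dm\ge C_0\kappa$, then
\begin{equation}\label{eq:born}
\norm{R-I-2i\eta W_0^\dagger(Z+N)^{-1}W_0}\lesssim\frac{\kappa^2}{\dm}+\frac{\kappa^2}{\dm^2}.
\end{equation}
If in addition $B$ is regular, then for $X_3\ge(h+1)\delta$,
\[
|E-E^i-E^{dip}|\lesssim\Big(\frac{\kappa^2+e^{-cX_3/\delta}}{\dm}+\frac{\kappa^2}{\dm^2}\Big)|\po| .
\]
\end{corollary}

\begin{proof}
Here $\varrho=\dm$, so $\norm{A_1^{-1}-(Z+N)^{-1}}\lesssim\kappa/\dm^2$. Together with \eqref{eq:main} for $n=1$, this gives \eqref{eq:born}. Let $(P,M)=(Z+N)^{-1}W_0\po$. By Lemma \ref{lem:exp}(ii), the corresponding reflected amplitude is
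\[
-\big(2i\eta W_0^\dagger(P,M)\big)^*=\frac{i\kappa}{\tau|d_3|}(I-\di^*\otimes\di^*)\Big(\e_3\int_BP_3-\di^*\times\int_BM'\Big).
\]
The components of $W_0\po=(E^i(0),H^i(0))$ are constant, so they lie in $\mathcal G$. By \eqref{eq:NP}, $\nu\cdot P=-(\lambda_\varepsilon+\K_\ze^*)^{-1}[\nu\cdot E^i(0)]$, and $\int_BP=\int_{\partial B}y\,(\nu\cdot P)\,d\sigma$. The same argument applies to $M$, and we arrive at \eqref{eq:dip}.
\end{proof}

Since $\frac12\in\sigma(\K_s^*)$, Lemma \ref{lem:NP} shows that
\[
\dm=\min\{d_\sigma^*,|\lambda_\varepsilon-\tfrac12|,|\lambda_\mu-\tfrac12|\}\ge\min\{d_\sigma,d_\sigma^*\}.
\]
For bounded $k,d_\sigma,d_\sigma^*$, the hypothesis of \cite{ALZ} therefore implies that of the corollary. Of all the points where $d_\sigma$ vanishes, only $\varepsilon_c=0$ and $\mu_c=0$ impose an additional restriction.

\subsection{The corrected impedance boundary condition}
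For $(a,\mv)\in\C\times\C^2$, let $\iota(a,\mv)$ be the constant field $(a\e_3,\mv)$ on $B$. For $\varrho>0$, we define the $3\times3$ polarization tensors
\[
\mathbb M_0=\frac1\tau\,\iota^\dagger(Z+N)^{-1}\iota,\qquad \mathbb M_1=\frac1\tau\,\iota^\dagger(Z+N-\delta k\,T_1)^{-1}\iota .
\]
With $\vec{\rm curl}_\Gamma a=-\e_3\times\nabla a$, we consider for $n=0,1$ the boundary condition
\begin{equation}\label{eq:bc}
\e_3\times E=\delta\,\vec{\rm curl}_\Gamma\, a+i\delta k\,\mv,\qquad (a,\mv)=\mathbb M_n(E_3,H')\qquad\text{on }\Gamma .
\end{equation}
If $B$ is regular, then by \eqref{eq:NP} we have $\mathbb M_0=\diag(\beta_\ze,-D_\zm)$, where
\[
\beta_\ze=-\frac1\tau\int_{\partial B}y_3(\lambda_\varepsilon+\K_\ze^*)^{-1}[\nu_3]\,d\sigma,\qquad
D_\zm=\frac1\tau\int_{\partial B}y'\otimes(\lambda_\mu+\K_\zm^*)^{-1}[\nu']\,d\sigma .
\]
As $E_3=\frac ik(\partial_1H_2-\partial_2H_1)$, the case $n=0$ is exactly the Leontovich condition of \cite{ALZ}.

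\begin{proposition}\label{prop:bc}
Let $\varrho>0$ and $n\in\{0,1\}$. The field $\po\,e^{ik\di\cdot X}-\rv^*e^{ik\di^*\cdot X}$, with $\rv\in\di^\perp$, satisfies \eqref{eq:bc} if and only if $\rv=R_n\po$. Consequently, \eqref{eq:bc} with $n=1$ reproduces the reflection matrix up to an error $C(\delta k)^2/\varrho$.
\end{proposition}

\begin{proof}
Let $L\po=(p_3,(\di\times\po)')$, so that $W_0=2\iota L$. Omitting the factor $e^{ikd'\cdot X'}$, we have $E'=(\po-\rv)'$ and $(E_3,H')=L(\po+\rv)$ on $\Gamma$. Condition \eqref{eq:bc} reads $(\rv-\po)'=i\kappa(ad'+\e_3\times\mv)$. On the other hand,
\[
L^\dagger(a,\mv)=a(I-\di\otimes\di)\e_3-\di\times\mv
\]
has tangential part $|d_3|(ad'+\e_3\times\mv)$. A vector in $\di^\perp$ is determined by its tangential part. Hence \eqref{eq:bc} is equivalent to $\rv-\po=iK_n(\po+\rv)$, where
\[
K_n=\frac\kappa{|d_3|}L^\dagger\mathbb M_nL=\eta W_0^\dagger(Z-T^{(n)})^{-1}W_0 .
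\]
We conclude by \eqref{eq:cayley} and Theorem \ref{thm:main}.
\end{proof}

\subsection{Isolated resonances}
From now on $B$ and $\di$ are fixed, and constants may depend on them. By a \emph{resonance datum} we mean a set $S\subset\{\ze,\zm\}$ together with real numbers $\ell_s$, $s\in S$. Let $\Pi_s$ be the orthogonal projection onto $\ker(N_s-\ell_s)$ in the component $s$; it may be zero. We put
\[
\Pi=\sum_{s\in S}\Pi_s,\qquad \Pi^\perp=I-\Pi,\qquad V=\Pi W_0,\qquad \Cc=\Pi T_1\Pi .
\]
A family $\zeta=(\zeta_s)_{s\in S}$ of complex numbers acts on $\ran\Pi$ as $\sum\zeta_s\Pi_s$. With the inverse taken on $\ran\Pi$, we define
\begin{equation}\label{def:RPi}
R_\Pi(\zeta)=I+2i\eta_0V^\dagger(\zeta-\Cc-i\eta_0VV^\dagger)^{-1}V .
\end{equation}
We write $R_\Pi^0(\zeta)$ for the same expression with $\Cc$ replaced by $0$. Observe that
\begin{equation}\label{eq:rankone}
\Cc=0\quad\text{if $\Pi$ has rank one.}
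\end{equation}
Indeed, by Lemma \ref{lem:exp} the eigenvector $\varphi$ can be chosen real, and then $\ip{T_1\varphi}{\varphi}$ is both real and purely imaginary.

If every resonant mode radiates, radiation takes over the role of the material loss.

\begin{theorem}\label{thm:isolated}
Let $S\neq\emptyset$, and let each $\ell_s$ be an eigenvalue of $N_s$ at distance at least $2r>0$ from the rest of $\sigma(N_s)$. Suppose that $V^\dagger$ is injective on $\ran\Pi$. Consider all materials, lossless ones included, with
\[
|z_s+\ell_s|\le r\quad(s\in S),\qquad d_s\ge r\quad(s\notin S),
\]
and put $\zeta_s=(z_s+\ell_s)/\kappa$. For small $\kappa$, the scattering problem is uniquely solvable, all $R_n$ are defined, and
\[
\norm{R-R_n}\le\frac{(C\kappa)^{n+1}}{\dm+\kappa}\quad(n\ge1),\qquad \norm{R-R_\Pi(\zeta)}\le C\kappa .
\]
If $\Cc=0$, then also $\norm{R-R_0}\le C\kappa^2/(\dm+\kappa)$. The constant $C$ and the threshold for $\kappa$ depend on the datum and on $r$, but not on the material.
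\end{theorem}

\begin{proof}
Let $\wt A$ be $A$ or one of the $A_n$, and let $\wt AF=f$. The operator $Z+N$ commutes with $\Pi$ and is bounded below by $r$ on $\ran\Pi^\perp$. Hence $\norm{\Pi^\perp F}\lesssim\norm f+\kappa\norm F$. By hypothesis $\Pi$ has rank at most two, and
\[
\norm{\Pi F}\lesssim|W_0^\dagger\Pi F|\lesssim|\wt W^\dagger F|+\kappa\norm F+\norm{\Pi^\perp F}.
\]
By \eqref{eq:energy}, $\eta|\wt W^\dagger F|^2\le\norm f\norm F$. For small $\kappa$ these three inequalities give $\norm F\lesssim\norm f/\kappa$. The same holds for $\wt A^\dagger$, so $\wt A$ is invertible. Using also Proposition \ref{prop:res} when $\dm\ge C_0\kappa$, we obtain
\begin{equation}\label{eq:iso}
\norm{\wt A^{-1}}\lesssim\frac1{\dm+\kappa},\qquad \norm{\Pi^\perp\wt A^{-1}}+\norm{\wt A^{-1}\Pi^\perp}\lesssim1 .
\end{equation}
The estimate of $R-R_n$ now follows from \eqref{eq:diff}.

Next let $F=A^{-1}W\po$ with $|\po|=1$. We apply $\Pi$ to the equation and use $A=A_1+O(\kappa^2)$ and \eqref{eq:iso}. This gives
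\[
(\zeta-\Cc-i\eta_0VV^\dagger)\,\kappa\Pi F=V\po+O(\kappa),\qquad R\po=\po+2i\eta_0V^\dagger\kappa\Pi F+O(\kappa).
\]
The imaginary part of the operator in parentheses is at most $-\eta_0VV^\dagger$, which is negative definite on $\ran\Pi$. Its inverse is thus bounded uniformly in $\zeta$, and $R=R_\Pi(\zeta)+O(\kappa)$.

Finally, $R_1-R_0=2i\eta\kappa\,W_0^\dagger A_0^{-1}T_1A_1^{-1}W_0$. If $\Cc=0$, then $T_1=\Pi^\perp T_1+\Pi T_1\Pi^\perp$, and \eqref{eq:iso} gives $\norm{R_1-R_0}\lesssim\kappa^2/(\dm+\kappa)$.
\end{proof}

\begin{remark}\label{rem:simple}
For one simple isolated eigenvalue $\ell_s$, with normalized eigenvector $\varphi$ and $v=W_0^\dagger\varphi\neq0$, the theorem gives
\[
R=I+\frac{2i\eta\,vv^\dagger}{z_s+\ell_s-i\eta|v|^2}+O(\delta k),
\]
uniformly up to and including $z_s=-\ell_s$. In this case the term $\kappa^2/\dm^2$ in \eqref{eq:born} is sharp for $\kappa\ll\dm\ll1$. Indeed, $K_0=\eta vv^\dagger/(z_s+\ell_s)+O(\kappa)$, so $R_0-I-2iK_0=-2K_0^2(I-iK_0)^{-1}$ has exactly this order, while $R-R_0=O(\kappa^2/\dm)$.
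\end{remark}

\subsection{Range of validity of the quasi-static condition}
We now decide when $\mathbb M_1$ can be replaced by $\mathbb M_0$. The following lemma allows eigenvalues that are not isolated or have infinite multiplicity.

\begin{lemma}\label{lem:limit}
Fix a resonance datum and $c>0$. Consider a sequence of values $\kappa\to0$ and of materials with $\varrho\ge c\kappa$. Suppose that
\begin{enumerate}
\item[(a)] for $s\in S$, $(z_s+\ell_s)/\kappa\to\zeta_s$ with $\im\zeta_s<0$;
\item[(b)] for $s\notin S$, the component $s$ is omitted, or $\kappa/(z_s+\ell)\to0$ for every $\ell\in\sigma(N_s)$.
\end{enumerate}
Then $R\to R_\Pi(\zeta)$ and $R_0\to R_\Pi^0(\zeta)$.
\end{lemma}

\begin{proof}
The operators $\kappa(Z+N)^{-1}$ have norm $\kappa/\dm\le1/c$. By the spectral theorem and dominated convergence, their adjoints converge strongly to the adjoint of $\zeta^{-1}\Pi$. The fields $F_\kappa=\kappa A^{-1}W\po$ are bounded by \eqref{eq:res}, and they satisfy
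\[
F_\kappa=\kappa(Z+N)^{-1}\big(W_0\po+(T_1+i\eta_0W_0W_0^\dagger)F_\kappa+O(\kappa)\big).
\]
Any weak limit point $F$ therefore lies in $\ran\Pi$ and solves $(\zeta-\Cc-i\eta_0VV^\dagger)F=V\po$. This equation has a unique solution, because $\im\zeta_s<0$. Hence $R\po=\po+2i\eta_0W^\dagger F_\kappa\to R_\Pi(\zeta)\po$. The proof for $R_0$ is the same, without the term $T_1$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $B$ be measurable and $c>0$. The supremum of $\norm{R-R_0}$ over all materials with $\gamma\ge c\kappa$ tends to zero as $\kappa\to0$ if and only if every resonance datum satisfies
\begin{equation}\label{eq:crit}
\Cc\,\Pi_sW_0=0\qquad\text{for all }s\in S .
\end{equation}
The same equivalence holds for the materials with $\mu_c=1$ and the data with $S=\{\ze\}$. In particular, for non-magnetic particles the supremum tends to zero if every eigenspace of $N_\ze$ that is not orthogonal to $\e_3$ is one-dimensional.
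\end{theorem}

\begin{proof}
We first show that, for a given datum, \eqref{eq:crit} holds if and only if $R_\Pi(\zeta)=R_\Pi^0(\zeta)$ whenever $\im\zeta_s\le-c$ for all $s\in S$. By the computation that led to \eqref{eq:cayley}, this equality is equivalent to
\begin{equation}\label{eq:KK}
V^\dagger(\zeta-\Cc)^{-1}V=V^\dagger\zeta^{-1}V .
\end{equation}
If \eqref{eq:crit} holds, then $(\zeta-\Cc)\zeta^{-1}V=V$, and \eqref{eq:KK} follows. Conversely, take $\zeta=-it\alpha$ with $\alpha_s>0$ and $t$ large, and expand \eqref{eq:KK} in powers of $1/t$. The terms of order $t^{-3}$ give
\[
(\Cc\alpha^{-1}V)^\dagger\alpha^{-1}(\Cc\alpha^{-1}V)=0 .
\]
So $\sum_s\alpha_s^{-1}\Cc\,\Pi_sW_0=0$ for all positive $\alpha_s$, which is \eqref{eq:crit}.

Suppose that \eqref{eq:crit} fails for some datum. Choose $\zeta$ with $\im\zeta_s\le-c$ and $R_\Pi(\zeta)\neq R^0_\Pi(\zeta)$. Take $z_s=-\ell_s+\kappa\zeta_s$ for $s\in S$, and let the remaining material coefficient, if any, be $1$. By Lemma \ref{lem:limit}, $\norm{R-R_0}$ has a positive limit.

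Suppose now that \eqref{eq:crit} always holds. Consider any sequence with $\kappa\to0$ and $\gamma\ge c\kappa$. After passing to a subsequence, the same components are omitted throughout. We treat the others in turn. If $(z_s+\ell)/\kappa$ has a bounded subsequence for some real $\ell$, we put $s$ in $S$, set $\ell_s=\ell$, and pass to a convergent subsequence; its limit satisfies $\im\zeta_s\le-c$. Otherwise condition (b) holds for $s$. Lemma \ref{lem:limit} gives $R-R_0\to0$ along the resulting subsequence. This proves the uniform convergence. The argument is unchanged for $\mu_c=1$, and the last assertion follows from \eqref{eq:rankone}.
\end{proof}

For magnetic materials, the mirror image of the particle always produces a coupling that violates \eqref{eq:crit}.

\begin{theorem}\label{thm:failure}
For every regular $B$ and every $\di$, there are eigenvalues $\ell_s\in(0,1)$ of $N_s$ and numbers $\zeta_s$ with $\im\zeta_s<0$, $s=\ze,\zm$, such that for $z_s=-\ell_s+\kappa\zeta_s$,
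\[
\lim_{\kappa\to0}\norm{R-R_0}>0,\qquad\text{whereas}\qquad\norm{R-R_1}=O(\kappa).
\]
The corresponding $\varepsilon_c$ and $\mu_c$ tend to the finite negative values $1-1/\ell_\ze$ and $1-1/\ell_\zm$.
\end{theorem}

\begin{proof}
Choose $\po$ with $2(\di\times\po)'=\e_1$, which is possible since $d_3\ne0$. The magnetic component of $W_0\po$ is then the constant field $\e_1$. By \eqref{eq:T1},
\[
\ip{T_1(0,\e_1)}{(\e_2,0)}=-i\int_B\int_B\big(\partial_3G(x-y)+\partial_3G(x-y^*)\big)\,dy\,dx .
\]
The first term integrates to zero, because $\partial_3G$ is odd and locally integrable. For $x_3>0$ we have $\partial_3G(x)=\frac1{2\tau}\sum_{\xi\in\Lambda^*}e^{i\xi\cdot x'-|\xi|x_3}$. Therefore
\begin{equation}\label{eq:image}
i\ip{T_1(0,\e_1)}{(\e_2,0)}=\frac1{2\tau}\sum_{\xi\in\Lambda^*}\Big|\int_Be^{i\xi\cdot x'-|\xi|x_3}dx\Big|^2\ge\frac{|B|^2}{2\tau}>0 .
\end{equation}
Both $\e_1$ and $\e_2$ lie in $\mathcal G$. By Lemma \ref{lem:NP}, we may expand $\e_1$ along the eigenspaces of $N_\zm$ and $\e_2$ along those of $N_\ze$, with all eigenvalues in $(0,1)$. Since $T_1$ is bounded, \eqref{eq:image} shows that for some pair $(\ell_\ze,\ell_\zm)$,
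\[
\ip{T_1\Pi_\zm W_0\po}{\Pi_\ze(\e_2,0)}\neq0 .
\]
Thus \eqref{eq:crit} fails for this datum with $S=\{\ze,\zm\}$, and the proof of Theorem \ref{thm:criterion} provides $\zeta$. The bound on $R-R_1$ is \eqref{eq:main}, as $\gamma$ is a positive multiple of $\kappa$.
\end{proof}

\subsection{Total absorption}
Our last result concerns the exact reflection matrix.

\begin{theorem}\label{thm:absorb}
Let $B$ be measurable and $d'\neq0$, and fix $\mu_c$ with $d_\zm>0$, for instance $\mu_c=1$. Let $\ell$ be an eigenvalue of $N_\ze$ of finite multiplicity whose eigenspace is not orthogonal to $\e_3$. Then there is $\zeta_0$ with $\im\zeta_0<0$ and the following property. For every small $\kappa$ there are a permittivity $\varepsilon_c$ with $\im\varepsilon_c>0$ and a polarization $\po\neq0$ such that
\[
R\po=0,\qquad \frac1{\varepsilon_c-1}=-\ell+\kappa\zeta_0+o(\kappa).
\]
If $\ell$ is simple, with normalized eigenvector $\varphi$, then $\zeta_0=-i|d'|^2\,|\int_B\varphi_3|^2/(\tau|d_3|)$.
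\end{theorem}

\begin{proof}
Take $S=\{\ze\}$ and $\ell_\ze=\ell$. The hypotheses give $V\neq0$. By \eqref{def:RPi} and Sylvester's determinant identity,
\[
\det R_\Pi(\zeta)=\frac{\det(\zeta-\Cc+i\eta_0VV^\dagger)}{\det(\zeta-\Cc-i\eta_0VV^\dagger)} .
\]
The denominator has no zero with $\im\zeta<0$. The trace of $\Cc-i\eta_0VV^\dagger$ has negative imaginary part, so the numerator has such a zero $\zeta_0$.

For small $\kappa$ and $z_\ze=-\ell+\kappa\zeta$, the function $\zeta\mapsto\det R$ is holomorphic in the lower half-plane and bounded by $1$, by Proposition \ref{prop:res}. It converges to $\det R_\Pi$ pointwise by Lemma \ref{lem:limit}, hence locally uniformly by Vitali's theorem. By Hurwitz's theorem it has a zero $\zeta_0+o(1)$. If $\ell$ is simple, then $\Cc=0$ and $\zeta_0=-i\eta_0|W_0^\dagger(\varphi,0)|^2$, where $W_0^\dagger(\varphi,0)=2(I-\di\otimes\di)\e_3\int_B\varphi_3$.
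\end{proof}

By Lemma \ref{lem:NP}, every regular particle has such an eigenvalue, unless $N_\ze\e_3=\frac12\e_3$.

\section{Concluding remarks}\label{sec:conclusion}
We have approximated the field reflected by a plasmonic metasurface to every order, uniformly in the shape of the particles and with no condition on the distance to the plasmonic spectrum. This covers the regime in which the layer changes the reflection at order one. In that regime the quasi-static Leontovich condition of \cite{ALZ} remains accurate at a simple radiating resonance, provided that it is solved exactly and not expanded in $\delta$. In general it must be replaced by \eqref{eq:bc} with the tensor $\mathbb M_1$.

Some questions are left open. We do not claim that the power of $\gamma$ in \eqref{eq:main} is optimal. For a lossless material near a resonance with non-radiating modes, we have only the averaged estimate \eqref{eq:average}; narrow Fano anomalies like those in \cite{ALLZ} are to be expected there. Our constants are not uniform at grazing incidence. Finally, the tensor $\mathbb M_1$ depends on the incident direction through $T_1$, and we have treated plane waves only. Sources close to the layer would also require an analysis of the surface waves that it guides.

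\end{document}
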